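\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textit{(\roman*)},ref=(\roman*),leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\Res}{\mathcal R_\ep}
\newcommand{\de}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Mean field equations on sub-Riemannian Lie groups]{Sharp interface limit of nonlocal mean field equations on sub-Riemannian Lie groups}
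\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mean field equation of the Ising model with Kac interactions on a sub-Riemannian Lie group. We prove that, under diffusive rescaling, its interfaces converge to a horizontal mean curvature flow for all times, through characteristic points and singularities. In the Heisenberg and rototranslation groups this limit was derived formally by Citti, Dirr, Dragoni, and Grande. Our result holds on every connected Lie group for horizontally radial kernels. If the horizontal rank is two or three, it holds for every even, smooth, compactly supported probability kernel, and the limit flow is then anisotropic. We obtain the same limit for the underlying Glauber dynamics. The proof shows that the limit phases are barriers in the sense of De Giorgi.
\end{abstract}

\maketitle

\section{Introduction}

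This paper determines the sharp interface limit of a nonlocal mean field equation whose interactions follow a sub-Riemannian geometry.

Let $G$ be a connected Lie group and let $X_1,\dots,X_n$ be a basis of left-invariant vector fields. The first $d\geq2$ of them are called \emph{horizontal} and have weight $\omega_i=1$, while the others have integer weights $\omega_i\geq 2$. Given a probability density $K$ on $\R^n$ and $\ep>0$, we set
\begin{equation}\label{eq:Keps}
K_\ep f(x):=\int_{\R^n}K(z)f\big(x\exp(\delta_\ep z)\big)\de z,
\qquad \delta_\ep z:=\sum_{i=1}^n\ep^{\omega_i}z_iX_i .
\end{equation}
For a fixed inverse temperature $\beta>1$, the rescaled \emph{mean field equation} is
\begin{equation}\label{eq:mf}
\ep^2\partial_tm_\ep=-m_\ep+\tanh(\beta K_\ep m_\ep),\qquad m_\ep(0,\cdot)=m_0 .
\end{equation}
Its stable constant states are $\pm m_\beta$, where $m_\beta>0$ solves $m_\beta=\tanh(\beta m_\beta)$. We want to describe the motion of the interface between them as $\ep\to0$.

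When $G=\R^d$, equation \eqref{eq:mf} governs the local magnetization of the Ising model with Kac potentials and Glauber dynamics \cite{Pre}. De Masi, Orlandi, Presutti, and Triolo \cite{DOPT1} proved that the interface moves by mean curvature as long as that motion is smooth. Katsoulakis and Souganidis obtained the limit for all times, first for radial kernels \cite{KS1} and then for anisotropic ones \cite{KS2}; see also \cite{BS}.

The noncommutative case arises in models of the visual cortex. There $G$ is the Heisenberg group or the rototranslation group $SE(2)$, equations such as \eqref{eq:mf} describe neural activity, and perceptual completion is modelled by the \emph{horizontal} mean curvature flow \cite{CS}. To link the two descriptions, Citti, Dirr, Dragoni, and Grande \cite{CDDG} expanded the solutions of \eqref{eq:mf} in these two groups, for horizontally radial kernels, and found that flow. Their expansion is formal, and they leave the proof of convergence open.

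The difficulty comes from the \emph{characteristic points}, where all horizontal fields are tangent to the interface. In the two groups above, every smooth embedded sphere has such points. They cause two separate problems. The first is that the expansion is built on the horizontal normal, which is undefined there, and on the distance from the interface, whose second derivatives blow up.

The second problem, stressed in \cite{CDDG}, is the lack of a suitable comparison principle for the limit equation. Level-set solutions of the isotropic flow were constructed in \cite{CC,DDR}. Comparison was proved for graphs and for specially ordered data in \cite{CC}, and for axisymmetric solutions in the Heisenberg group in \cite{FLM}. The result of \cite{BC}, in Carnot groups of step two and in $SE(2)$, concerns continuous solutions of the isotropic equation, with the operator set equal to the sub-Laplacian at characteristic points. The limits of \eqref{eq:mf} are discontinuous, and it is not clear in advance what they satisfy at those points.

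To state our results, we describe the limit equation. Let $k$ be the marginal of $K$ on the horizontal variables $\xi=(z_1,\dots,z_d)$. For $e\in\Sd$, the \emph{instanton} $Q(\cdot,e)$ is the odd solution of
\begin{equation}\label{eq:inst}
Q(s,e)=\tanh\Big(\beta\int_{\R^d}k(\xi)\,Q(s+e\cdot\xi,e)\de\xi\Big),\qquad Q(\pm\infty,e)=\pm m_\beta .
\end{equation}
We write $Q_s$ for its derivative in $s$ and $Q_\tau$ for its derivative in $e$ along $\tau\in e^\perp$, and we put $\psi_\tau:=Q_\tau/Q_s$. The symmetric matrix $M_K(e)$ is defined by $M_K(e)e=0$ and
\begin{equation}\label{eq:MK}
M_K(e)\tau\cdot\tau:=\frac1{2\mu}\iint k(\xi)\,Q_s(s)Q_s(s+e\cdot\xi)
\big[\tau\cdot\xi+\psi_\tau(s+e\cdot\xi)-\psi_\tau(s)\big]^2\de\xi\de s,
\end{equation}
where $\mu=\mu(e):=\int Q_s^2/(\beta(1-Q^2))\de s$. We set $\nabla_Hu:=(X_iu)_{i\leq d}$, $(\nabla_H^2u)_{ij}:=X_jX_iu$ for $i,j\leq d$, and $\hat p:=p/|p|$. The limit problem is
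\begin{equation}\label{eq:limit}
\partial_tu=\tr\big(M_K(\widehat{\nabla_Hu})\,\nabla_H^2u\big),\qquad u(0,\cdot)=m_0 .
\end{equation}
If $k$ is radial, then $M_K(e)=\theta(I-e\otimes e)$ with $\theta>0$, and \eqref{eq:limit} is the level-set equation of the horizontal mean curvature flow.

To treat kernels that are not radial, we use the following condition on the Lie algebra $\mathfrak g$, in which we identify $\R^d$ with the span of $X_1,\dots,X_d$:
\begin{equation}\label{eq:rank}
\begin{gathered}
\text{for every $\ell\in\mathfrak g^*$ that vanishes on $\R^d$,}\\
\text{the form $(\xi,\eta)\mapsto\ell([\xi,\eta])$ on $\R^d$ has rank at most $2$.}
\end{gathered}
\end{equation}
Skew-symmetric forms have even rank, so \eqref{eq:rank} always holds when $d\leq3$. Our first result is the following.

\begin{theorem}\label{thm:main1}
Let $G$ and $K$ be as in Section \ref{sec:ass}, and suppose that \eqref{eq:rank} holds or that $k$ is radial. Let $m_0\colon G\to[-1,1]$ be continuous and constant outside a compact set. Then \eqref{eq:limit} has a unique bounded continuous viscosity solution $u$, and the solutions of \eqref{eq:mf} satisfy
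\[
\lim_{\ep\to0}m_\ep=\pm m_\beta\quad\text{locally uniformly in }\{(t,x):t>0,\ \pm u(t,x)>0\}.
\]
\end{theorem}

This proves the limit predicted in \cite{CDDG} for the equation without external field. It also extends that limit to all Carnot groups and, in the two groups of \cite{CDDG}, to anisotropic kernels. As in the Euclidean case, nothing is asserted on $\{u=0\}$.

Our second result starts from the spins. Let $\bar\omega:=\max_i\omega_i$. For each $\ep$ we partition $G$ into Borel cells $C_i$ of diameter at most $\ep^{\bar\omega+2}$, with respect to a fixed left-invariant Riemannian metric. We require their volumes to be bounded below by a positive constant, which may depend on $\ep$, and we choose points $x_i\in C_i$. For instance, the cells may be the tiles of a fine discrete Heisenberg group. A configuration is a function $\sigma\colon G\to\{\pm1\}$ that is constant on each cell. The \emph{Glauber dynamics} $\sigma_\ep(t,\cdot)$ starts from independent spins with means $m_0(x_i)$. At rate $\ep^{-2}$, the spin of $C_i$ is resampled with mean $\tanh(\beta K_\ep\sigma_\ep(t,x_i))$.

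\begin{theorem}\label{thm:main2}
Under the assumptions of Theorem \ref{thm:main1}, for every compact subset $Z$ of $\{t>0,\ \pm u>0\}$,
\[
\lim_{\ep\to0}\ \sup_Z|K_\ep\sigma_\ep\mp m_\beta|=0\quad\text{in probability.}
\]
\end{theorem}

We take our strategy from Cesaroni and Pagliari \cite{CP}, who used it to localize nonlocal curvature flows in $\R^d$. They test the rescaled evolutions only against smooth strict sub- and supersolutions of the limit flow. It follows that the set-theoretic limits are barriers in the sense of De Giorgi \cite{DG,BN}, and these are then compared with the level-set flow. They also bound the nonlocal speed of a ball uniformly in the ratio between its radius and the interaction range. We prove an analogous bound near characteristic points, where the length of the horizontal gradient plays the role of the radius (Section \ref{sec:super}). This bound does not identify the speed at such points. We show in Section \ref{sec:comp} that it nevertheless determines the evolution. For anisotropic equations, the reason is that a first contact between two evolutions produces, after blow-up, a line of characteristic points on each of them, and neither line can advance towards the other.

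Several other ingredients are known. Away from characteristic points we use the ansatz of \cite{KS2}, and \eqref{eq:MK} is a form of the Euclidean transport coefficient, for which see also \cite{Spo,BBP}. The use of local smooth test evolutions for diffuse interfaces goes back to \cite{BS,BDL}, and the generation of interfaces by an ordinary differential equation to \cite{Chen}.

Finally, we mention other work on the horizontal flow. A threshold scheme for graphs over Carnot groups is analysed in \cite{CCS}. In the Heisenberg group, a semi-discrete scheme is proposed in \cite{CNP}, and mean-convex evolutions are constructed in \cite{BFF}.

\subsection*{Structure of the paper}
Section \ref{sec:ass} lists the assumptions, and Section \ref{sec:inst} deals with the instantons and with $M_K$. In Section \ref{sec:bar} we introduce barriers and level-set solutions and state the comparison principle, which is proved in Section \ref{sec:comp}. Section \ref{sec:super} contains the estimates for \eqref{eq:mf}. Theorems \ref{thm:main1} and \ref{thm:main2} are proved in Section \ref{sec:conv}.

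\section{Standing assumptions on the group and on the kernel}\label{sec:ass}

We assume that every $X_i$ of weight $2$ is a linear combination of brackets of two horizontal fields, so that
\begin{equation}\label{eq:w2}
|X_i\phi|\leq C|\nabla_H^2\phi|\quad\text{if }\omega_i=2 .
\end{equation}
Matrices carry the operator norm. On the kernel we assume that
\begin{equation}\label{eq:K}
K\in C_c^\infty(\R^n),\qquad K\geq0,\qquad \int K=1,\qquad K(-z)=K(z).
\end{equation}

\begin{example}
In a Carnot group, take a basis adapted to the stratification and let $\omega_i$ be the layer of $X_i$. Then $\delta_\ep$ is the usual dilation. In $SE(2)$, take
\[
X_1=\cos\vartheta\,\partial_{x_1}+\sin\vartheta\,\partial_{x_2},\qquad X_2=\partial_\vartheta,\qquad X_3=[X_1,X_2],
\]
with weights $1,1,2$. The kernels $J(z_1^2+z_2^2,|z_3|)$ of \cite{CDDG}, normalized to unit mass, satisfy \eqref{eq:K} and have radial $k$.
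\end{example}

We denote by $\dist$ the left-invariant Riemannian distance. The value $K_\ep f(x)$ depends only on $f$ within distance $C_0\ep$ of $x$, for some constant $C_0$. Problem \eqref{eq:mf} is an ordinary differential equation in $C_b(G)$, and it has a unique global solution, with values in $[-1,1]$.

Let $\phi$ be smooth, $z\in\operatorname{supp}K$, and $y=x\exp(\delta_\ep z)$. With $N=\nabla_H\phi(x)$ and $H=\nabla_H^2\phi(x)$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
\phi(y)&=\phi(x)+\ep N\cdot\xi+\ep^2\Big(\tfrac12H\xi\cdot\xi+\sum_{\omega_i=2}z_iX_i\phi(x)\Big)+O(\ep^3),\\
\nabla_H\phi(y)&=N+\ep H\xi+O(\ep^2),
\end{aligned}
\end{equation}
locally uniformly in $x$.

\section{Preliminaries about instantons}\label{sec:inst}

We rely on the following one-dimensional result, see \cite{DOPT2} and \cite[Chapter 8]{Pre}.

\begin{theorem}\label{thm:inst}
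Let $\beta>1$ and let $j\in C_c^\infty(\R)$ be an even probability density. The equation $q=\tanh(\beta j*q)$ has exactly one odd solution with $q(\pm\infty)=\pm m_\beta$. This solution is smooth, satisfies $q'>0$, and approaches its limits exponentially fast.
\end{theorem}

Let $j_e$ be the density of $e\cdot\xi$ under $k$. It is even, compactly supported, and jointly smooth in its argument and in $e$. Hence \eqref{eq:inst} determines $Q$. We put
\[
\gamma:=\beta(1-Q^2),\qquad \gamma_\infty:=\beta(1-m_\beta^2)<1,\qquad L_ev:=\frac v\gamma-j_e*v .
\]
The operator $L_e$ is symmetric for the scalar product $\langle\cdot,\cdot\rangle$ of $L^2(\R)$. Differentiating \eqref{eq:inst} gives $L_eQ_s=0$. Using this and expanding the square, we find for $v\in L^2(\R)$ that
\begin{equation}\label{eq:ground}
\langle L_ev,v\rangle=\frac12\iint j_e(r)\,Q_s(s)Q_s(s+r)\Big[\frac v{Q_s}(s+r)-\frac v{Q_s}(s)\Big]^2\de r\de s .
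\end{equation}
For $c_0>0$, let $\mathcal B$ be the space of continuous functions on $\R$ with finite norm $\sup_s \mathrm e^{c_0|s|}|v(s)|$.

\begin{lemma}\label{lem:inst}
The function $Q$ is smooth on $\R\times\Sd$. If $c_0$ is small enough, then $Q-m_\beta\sgn s$ and each derivative of $Q$ of positive order are $O(\mathrm e^{-c_0|s|})$, uniformly in $e$. Moreover, there are bounded operators $T_e$ on $\mathcal B$, smooth in $e$, such that $L_eT_ef=f$ whenever $\langle f,Q_s\rangle=0$.
\end{lemma}

\begin{proof}
Fix $e$. If $c_0$ is small, then $Q_s=\gamma\,j_e'*Q\in\mathcal B$, and $v\mapsto\gamma_\infty j_e*v$ is a strict contraction of $\mathcal B$. The map $v\mapsto(\gamma-\gamma_\infty)j_e*v$ is compact by Ascoli's theorem. Thus $L_e$ is Fredholm of index zero, both on $\mathcal B$ and on its odd subspace. If $L_ev=0$, then by \eqref{eq:ground} the function $v/Q_s$ has an open set of periods, so it is constant. Since $Q_s$ is even, $L_e$ is invertible on odd functions.

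We can therefore apply the implicit function theorem, on odd $v\in\mathcal B$, to the smooth map
\[
(v,e')\mapsto Q(\cdot,e)+v-\tanh\big(\beta j_{e'}*(Q(\cdot,e)+v)\big).
\]
By the uniqueness in Theorem \ref{thm:inst}, it shows that $e'\mapsto Q(\cdot,e')-Q(\cdot,e)\in\mathcal B$ is smooth near $e$. Derivatives in $s$ are estimated from \eqref{eq:inst} by letting them fall on $j_{e'}$. By compactness of the sphere, a single $c_0$ works for all $e$.

Finally, $L_e+\langle\cdot,Q_s\rangle Q_s$ is injective and of index zero. We let $T_e$ be its inverse. If $\langle f,Q_s\rangle=0$, pairing with $Q_s$ gives $\langle T_ef,Q_s\rangle=0$, whence $L_eT_ef=f$.
\end{proof}

The next lemma gives the form in which $M_K$ appears in the expansion. Since $\nabla_H^2\phi$ is not symmetric, we need to identify the whole matrix, and not only its symmetric part. Let $\nabla_eQ\in e^\perp$ be the tangential gradient, and put
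\[
\Gamma(r):=\int Q_s(s)Q_s(s+r)\de s,\qquad \Xi(r):=\int Q_s(s)\nabla_eQ(s+r)\de s .
\]
The function $\Gamma$ is even, and the substitution $s\mapsto-s-r$ gives
\begin{equation}\label{eq:moment}
\int s\,Q_s(s)Q_s(s+r)\de s=-\frac r2\,\Gamma(r).
\end{equation}

\begin{lemma}\label{lem:MK}
For all $e\in\Sd$,
\begin{equation}\label{eq:MK2}
\mu M_K(e)=\int k(\xi)\Big[\tfrac12\Gamma(e\cdot\xi)\big(\xi-(e\cdot\xi)e\big)+\Xi(e\cdot\xi)\Big]\otimes\xi\de\xi .
\end{equation}
The map $M_K$ is smooth and even, and $M_K(e)$ is positive definite on $e^\perp$.
\end{lemma}

\begin{proof}
Call $A$ the right-hand side. Clearly $e\cdot A\eta=0$ for all $\eta\in\R^d$. Set $f_\eta(s):=\int k(\xi)(\eta\cdot\xi)Q_s(s+e\cdot\xi)\de\xi$. Since $k$ is even, for $\tau\in e^\perp$ we have
\[
\tau\cdot A\eta=\frac12\int k(\xi)\Gamma(e\cdot\xi)(\tau\cdot\xi)(\eta\cdot\xi)\de\xi-\langle f_\eta,Q_\tau\rangle .
\]
Differentiating \eqref{eq:inst} along $\tau$ gives $L_eQ_\tau=f_\tau$, so this expression is symmetric in $\tau,\eta\in e^\perp$. Next, $L_e(sQ_s)=-f_e$, and by \eqref{eq:moment}
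\[
\langle f_e,Q_\tau\rangle=-\langle sQ_s,f_\tau\rangle=\frac12\int k(\xi)\Gamma(e\cdot\xi)(\tau\cdot\xi)(e\cdot\xi)\de\xi .
\]
Hence $Ae=0$ and $A$ is symmetric. Expanding the square in \eqref{eq:MK} and using \eqref{eq:ground}, we get
\[
\mu M_K(e)\tau\cdot\tau=\frac12\int k\,\Gamma\,(\tau\cdot\xi)^2-2\langle f_\tau,Q_\tau\rangle+\langle L_eQ_\tau,Q_\tau\rangle=\tau\cdot A\tau .
\]
This proves \eqref{eq:MK2}, and smoothness follows. Evenness follows from $Q(s,-e)=Q(s,e)$. If $\tau\neq0$, the bracket in \eqref{eq:MK} is strictly increasing as $\xi$ moves along $\tau$, so the integral is positive.
\end{proof}

If $k$ is radial, then $Q$ does not depend on $e$, and \eqref{eq:MK} gives $M_K(e)=\theta(I-e\otimes e)$ with $\theta=(2\mu)^{-1}\int k(\xi)\Gamma(\xi_1)\xi_2^2\de\xi$.

\section{Barriers and level-set solutions}\label{sec:bar}

In this section and in the next one, $M$ is any continuous even map from $\Sd$ to the nonnegative symmetric matrices such that $M(e)e=0$. We consider
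\begin{equation}\label{eq:M}
\partial_tu=\tr\big(M(\widehat{\nabla_Hu})\nabla_H^2u\big)\quad\text{in }(0,\infty)\times G .
\end{equation}
The letter $\Lambda$ denotes a constant with $\Lambda\geq\max_e\tr M(e)$.

\begin{definition}\label{def:sol}
Let $u$ be upper semicontinuous on $[0,\infty)\times G$ and bounded on each strip $[0,T]\times G$. We call $u$ a \emph{viscosity subsolution} if, whenever $\phi$ is smooth and $u-\phi$ has a local maximum at a point with $t>0$, at that point
\begin{align}
\partial_t\phi&\leq\tr\big(M(\widehat{\nabla_H\phi})\nabla_H^2\phi\big)&&\text{if }\nabla_H\phi\neq0,\label{eq:a}\\
\partial_t\phi&\leq\max_{e\in\Sd}\tr\big(M(e)\nabla_H^2\phi\big)&&\text{if }\nabla_H\phi=0 .\label{eq:b}
\end{align}
We call $u$ a \emph{weak subsolution} if, for some $\Lambda$, the same holds with \eqref{eq:b} replaced by
\begin{equation}\label{eq:bw}
\partial_t\phi\leq\Lambda|\nabla_H^2\phi| .
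\end{equation}
A function $v$ is a (weak) supersolution if $-v$ is a (weak) subsolution. A viscosity solution is both a viscosity subsolution and a viscosity supersolution.
\end{definition}

Both \eqref{eq:a} and \eqref{eq:b} imply \eqref{eq:bw}. In particular, viscosity subsolutions are weak subsolutions.

We use a local version of De Giorgi's barriers. A \emph{cylinder} is a set $Z=[t_0,t_1]\times\overline U$, with $U$ open and relatively compact. Its parabolic boundary is $\partial_pZ:=(\{t_0\}\times\overline U)\cup([t_0,t_1]\times\partial U)$.

\begin{definition}\label{def:bar}
Fix $\Lambda$. A function $\phi$ that is smooth near a cylinder $Z$ is a \emph{strict supersolution} on $Z$ if one of the following holds:
\begin{enumerate}
\item\label{it:nc} $\nabla_H\phi\neq0$ and $\partial_t\phi>\tr(M(\widehat{\nabla_H\phi})\nabla_H^2\phi)$ on $Z$;
\item\label{it:ch} $\min_Z\partial_t\phi>\Lambda\max_Z|\nabla_H^2\phi|$.
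\end{enumerate}
A closed set $E\subset[0,\infty)\times G$ is an \emph{inner barrier} if, for every cylinder with $t_0>0$ and every strict supersolution $\phi$ on it,
\[
\phi>0\text{ on }E\cap\partial_pZ\quad\Longrightarrow\quad\phi\geq0\text{ on }E\cap\big((t_0,t_1)\times U\big).
\]
\end{definition}

\begin{lemma}\label{lem:bar}
The indicator function $\chi_E$ of an inner barrier is a weak subsolution.
\end{lemma}

\begin{proof}
Let $\chi_E-\phi$ have a local maximum at a point $P$ with $t>0$. If $P\notin E$, the first derivatives of $\phi$ vanish at $P$, and \eqref{eq:bw} holds. If $P\in E$, by adding a constant and a quartic term we may assume that $\phi(P)=0$ and that $\phi>0$ on $E\setminus\{P\}$ near $P$. Suppose that the required inequality fails. Then $\phi$ is a strict supersolution on a small cylinder $Z$ with $P$ in its interior. For small $\kappa>0$, the function $\phi-\kappa$ is positive on $E\cap\partial_pZ$ and negative at $P$, a contradiction.
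\end{proof}

\begin{theorem}[Comparison principle]\label{thm:comp}
Suppose that \eqref{eq:rank} holds or that $M(e)=\theta(I-e\otimes e)$. Let $u$ be a weak subsolution and $v$ a weak supersolution of \eqref{eq:M}, with $u(0,\cdot)\leq v(0,\cdot)$. Assume that $u(0,\cdot)\leq a\leq v(0,\cdot)$ outside a compact set, for some $a\in\R$. Then $u\leq v$.
\end{theorem}

We postpone the proof and record the consequence that we need.

\begin{proposition}\label{prop:level}
Let $G$ and $M$ be as in Theorem \ref{thm:comp}, and let $u_0$ be continuous and constant outside a compact set. Then \eqref{eq:M} has a unique bounded continuous viscosity solution $u$ with datum $u_0$. If $E$ is an inner barrier and $E\cap\{t=0\}\subset\{u_0\geq0\}$, then $E\subset\{u\geq0\}$.
\end{proposition}

\begin{proof}
If $u_0$ is smooth, then $u_0-Ct$ and $u_0+Ct$ are a sub- and a supersolution for large $C$. Perron's method \cite{CGG,CIL} provides a function between them whose upper and lower semicontinuous envelopes are a sub- and a supersolution. By Theorem \ref{thm:comp} this function is continuous and bounded. The same theorem gives uniqueness and contraction in the uniform norm, so general data follow by approximation.

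Since $M(e)e=0$, the function $\exp u$ is also a solution. Lemma \ref{lem:bar} and Theorem \ref{thm:comp} yield $\chi_E\leq\exp u$, that is, $u\geq0$ on $E$.
\end{proof}

\section{Comparison at characteristic points}\label{sec:comp}

We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following form. Let $g$ and $-h$ be upper semicontinuous and let $\Phi$ be smooth. Suppose that $g(x)-h(y)-\Phi(x,y)$ has a local maximum at some point, and let $A=D^2\Phi$ there. Then for each $\iota>0$ there are symmetric matrices $\mathsf X,\mathsf Y$ such that $(\nabla_x\Phi,\mathsf X)$ lies in the closed superjet of $g$, $(-\nabla_y\Phi,\mathsf Y)$ lies in the closed subjet of $h$, and
\begin{equation}\label{eq:sums}
-(\iota^{-1}+|A|)I\leq\begin{pmatrix}\mathsf X&0\\0&-\mathsf Y\end{pmatrix}\leq A+\iota A^2 .
\end{equation}

We first study the problem on $\R^d$ that results from blowing up a characteristic point. Let $J$ be a skew-symmetric $d\times d$ matrix. An upper semicontinuous $g\colon\R^d\to[-\infty,\infty)$ is a \emph{$J$-subsolution of speed $c$} if, at each finite local maximum $x$ of $g-\phi$ with $\phi$ smooth,
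\begin{equation}\label{eq:model}
\begin{gathered}
c\leq\Lambda\big|D^2\phi+\tfrac12J\big|,\\
c\leq\tr\big(M(\hat N)D^2\phi\big)\quad\text{if }N:=\nabla\phi+\tfrac12Jx\neq0 .
\end{gathered}
\end{equation}
A function $h$ is a \emph{$J$-supersolution of speed $c$} if $-h$ is a $(-J)$-subsolution of speed $-c$. Both notions are preserved by locally uniform limits, by the rescalings $g\mapsto r^{-2}g(r\,\cdot)$, and by the twisted translations
\[
\tau_ag(x):=g(x+a)+\tfrac12Ja\cdot x .
\]
We write $[g,h](x,y):=g(x)-h(y)+\frac12Jx\cdot y$. A direct computation gives
\begin{equation}\label{eq:twist}
[\tau_ag,\tau_bh](x,y)=[g,h](x+a,y+b)+\tfrac12J(a+b)\cdot(x-y)-\tfrac12Ja\cdot b .
\end{equation}

The next lemma says that, when the speeds are in the wrong order, a quadratic bound improves away from its characteristic set.

\begin{lemma}\label{lem:gap}
Let $g$ be a continuous $J$-subsolution of speed $c_1$, and let $h$ be a continuous $J$-supersolution of speed $c_2$.
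\begin{enumerate}
\item\label{it:gap2} Let $c_1>c_2$, let $W(x,y)$ be a polynomial of degree at most two, and set
\[
N_1:=\nabla_xW+\tfrac12Jx,\qquad N_2:=-\nabla_yW+\tfrac12Jy .
\]
Suppose that there is an orthogonal matrix $R$ such that $N_1=RN_2$, $M(Re)=RM(e)R^T$ for all $e$, and the quadratic part of $W$ vanishes at all points $(R\eta,\eta)$. If $g(x)-h(y)\leq W$ everywhere, then $g(x)-h(y)\leq W-\kappa|N_1|^2$ everywhere, for some $\kappa>0$.
\item\label{it:gap1} Let $c_1>0$, let $S$ be symmetric, and set $N:=(S+\frac12J)x$. Suppose that $\tr(M(\hat N)S)=0$ whenever $N\neq0$. If $g\leq\frac12Sx\cdot x$ everywhere, then $g\leq\frac12Sx\cdot x-\kappa|N|^2$ everywhere, for some $\kappa>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:gap2} Put $\Delta(x,y):=W-g(x)+h(y)\geq0$. If the claim fails, for each $\kappa>0$ there is $\bar z\in\R^{2d}$ with $\Delta(\bar z)<\kappa^2\rho^2$, where $\rho:=|N_1(\bar z)|>0$. Let $z$ minimize $\Delta+\kappa|\cdot-\bar z|^2$, so that $|z-\bar z|\leq\sqrt\kappa\,\rho$. We apply the theorem on sums at $z$ with $\Phi=W+\kappa|\cdot-\bar z|^2$.

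Since $N_1$ and $N_2$ are affine, the vectors $N$ of \eqref{eq:model} that correspond to $g$ and $h$ are $p_i=N_i(\bar z)+O(\sqrt\kappa\,\rho)$. For small $\kappa$ they are nonzero, and $\hat p_1-R\hat p_2=O(\sqrt\kappa)$. Thus
\[
c_1-c_2\leq\tr(M(\hat p_1)\mathsf X)-\tr(M(\hat p_2)\mathsf Y).
\]
By \eqref{eq:sums}, the matrices $\mathsf X,\mathsf Y$ are bounded for fixed $\iota$, and $R^T\mathsf XR-\mathsf Y\leq C(\kappa+\iota)I$. Letting $\kappa\to0$ and then $\iota\to0$, we get $c_1\leq c_2$, a contradiction.

\ref{it:gap1} We argue in the same way with $\Delta=\frac12Sx\cdot x-g$. The test function $\frac12Sx\cdot x+\kappa|x-\bar x|^2$ gives $c_1\leq\tr(M(\hat p)(S+2\kappa I))$ with $\hat p-\hat N(\bar x)=O(\sqrt\kappa)$. Letting $\kappa\to0$ gives $c_1\leq0$, a contradiction.
\end{proof}

Part \ref{it:gap2} applies with $R=I$, for every $M$, when
\begin{equation}\label{eq:WP}
W=-\tfrac12Jx\cdot y+P(x-y),\qquad N_1=N_2=\tfrac12J(x+y)+\nabla P(x-y).
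\end{equation}

\begin{proposition}\label{prop:model}
Suppose that $\operatorname{rank}J\leq2$ or that $M(e)=\theta(I-e\otimes e)$. Let $g$ be a $J$-subsolution of speed $c_1$ and $h$ a $J$-supersolution of speed $c_2$, such that for some $C>0$
\begin{equation}\label{eq:gh}
g(0)=h(0)=0,\qquad [g,h](x,y)\leq\tfrac C2|x-y|^2\quad\text{for all }x,y .
\end{equation}
Then $c_1\leq c_2$.
\end{proposition}

\begin{proof}
Assume that $c_1>c_2$.

\smallskip\noindent\textbf{Step 1: regularization.}
By \eqref{eq:twist},
\[
[\tau_ag,\tau_bh](x,y)\leq C'(|x-y|^2+|a|^2+|b|^2).
\]
For $L>C'$, we replace $g$ by $\sup_a(\tau_ag-L|a|^2)$ and $h$ by $\inf_b(\tau_bh+L|b|^2)$. The extrema are finite and attained, so \eqref{eq:model} persists. So does \eqref{eq:gh}, with a larger $C$. From now on $g$ and $-h$ are finite and semiconvex.

\smallskip\noindent\textbf{Step 2: the kernel of $J$.}
Let $\Pi$ be the orthogonal projection onto the range of $J$, and let $q\geq0$ be the least number such that $[g,h]\leq P(x-y)$ with
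\[
P(a)=\tfrac C2|\Pi a|^2+\tfrac q2|(I-\Pi)a|^2 .
\]
In \eqref{eq:WP} we then have $|N_1|\geq q|(I-\Pi)(x-y)|$, so Lemma \ref{lem:gap} forces $q=0$. Hence
\begin{equation}\label{eq:W0}
g(x)-h(y)\leq W_0(x,y):=-\tfrac12Jx\cdot y+\tfrac C2|\Pi(x-y)|^2 .
\end{equation}
If $J=0$, this says that $g\leq0\leq h$. Testing at the origin with $\phi=0$ gives $c_1\leq0\leq c_2$, a contradiction. We may thus assume $J\neq0$.

\smallskip\noindent\textbf{Step 3: isotropic $M$.}
Put $B:=C\Pi+\frac12J$ and $N:=Bx-B^Ty$. For $\lambda\geq0$, put $A:=I-\lambda B$ and $D:=C\Pi-\lambda B^TB$. These matrices and their transposes commute. The matrix $A$ is invertible, because the nonzero eigenvalues of $B$ are not real. We consider
\[
W_\lambda:=W_0-\tfrac\lambda2|N|^2=\tfrac12Dx\cdot x+\tfrac12Dy\cdot y-BAx\cdot y .
\]
For this form $N_1=A^TN$ and $N_2=AN$. The matrix $R:=A^TA^{-1}$ is orthogonal, $N_1=RN_2$, and
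\[
W_\lambda(R\eta,\eta)=D\eta\cdot\eta-BA^T\eta\cdot\eta=0 .
\]
The set of $\lambda\geq0$ for which $g(x)-h(y)\leq W_\lambda$ is a closed interval containing $0$. By Lemma \ref{lem:gap} it has no largest element. Letting $\lambda\to\infty$ contradicts the finiteness of $g$ and $h$.

\smallskip\noindent\textbf{Step 4: rank two, location of the contacts.}
We replace $g$ by $\sup_{a\in\ker J}\tau_ag$ and $h$ by $\inf_{a\in\ker J}\tau_ah$. By \eqref{eq:W0}, and since a supremum of subsolutions is a subsolution, all the properties above persist. The new functions depend only on $\Pi x$. Restricting to the range of $J$ and replacing $M$ by $\Pi M\Pi$, we may assume that $d=2$ and that $J$ is invertible.

The function
\[
\Theta(a):=\sup_y\,[g,h](y+a,y)
\]
is semiconvex and bounded above by a quadratic. By Alexandrov's theorem, at almost every $a$ it has a second order expansion, and its gradient has the corresponding first order expansion along points of differentiability. For such an $a$ there is a quadratic polynomial $P\geq\Theta$ with $P(a)=\Theta(a)$. Lemma \ref{lem:gap} and \eqref{eq:WP} give
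\[
[g,h](x,y)\leq\Theta(a)-\kappa\big|\tfrac12J(x+y)+\nabla\Theta(a)\big|^2\quad\text{if }x-y=a .
\]
Therefore, for almost every $a$, the supremum is attained at the pair determined by
\begin{equation}\label{eq:contact}
x-y=a,\qquad \tfrac12J(x+y)+\nabla\Theta(a)=0 .
\end{equation}

Fix one such $a$, with its pair $(x_0,y_0)$, and replace $g$ and $h$ by $\tau_{x_0}g-g(x_0)$ and $\tau_{y_0}h-h(y_0)$. By \eqref{eq:twist} and \eqref{eq:contact}, the new $\Theta$ satisfies
\[
\Theta(a)=\tfrac12Sa\cdot a+o(|a|^2),\qquad\nabla\Theta(a)=Sa+o(|a|)
\]
for a symmetric matrix $S$. In particular \eqref{eq:gh} holds again, and the contacts are still given by \eqref{eq:contact}.

The functions $r^{-2}g(r\,\cdot)$ and $-r^{-2}h(r\,\cdot)$ are uniformly semiconvex, vanish at $0$, and lie below $\frac C2|\cdot|^2$. They therefore converge locally uniformly along a sequence $r\to0$. The limits, which we still call $g$ and $-h$, satisfy
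\begin{equation}\label{eq:S}
[g,h](x,y)\leq\tfrac12S(x-y)\cdot(x-y).
\end{equation}
By \eqref{eq:contact}, equality holds on the two-dimensional space
\[
\mathcal P:=\big\{(x,y):\tfrac12J(x+y)+S(x-y)=0\big\}.
\]

\smallskip\noindent\textbf{Step 5: characteristic lines.}
Let $\mathcal P_1$ and $\mathcal P_2$ be the projections of $\mathcal P$ onto the two factors. At a point of $\mathcal P_1$, the semiconvex function $g$ is touched from above through \eqref{eq:S}. Hence it is differentiable there, with $\nabla g=-\frac12Jx$. This field is not a gradient on $\R^2$, so $\mathcal P_1\neq\R^2$. In the same way $\mathcal P_2\neq\R^2$. It follows that both are lines and that $\mathcal P=\mathcal P_1\times\mathcal P_2$.

Since $\mathcal P_1\times\{0\}\subset\mathcal P$, the matrix $S+\frac12J$ vanishes on $\mathcal P_1$. Let $\zeta$ be a unit normal to $\mathcal P_1$ and put $S_\lambda:=S-\lambda\zeta\otimes\zeta$. Then $S_\lambda+\frac12J=b_\lambda\otimes\zeta$, where $b_\lambda\neq0$ because $J\neq0$. As $M(e)$ is symmetric and $M(e)e=0$,
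\[
\tr\big(M(\pm\hat b_\lambda)S_\lambda\big)=\tr\big(M(\pm\hat b_\lambda)\,b_\lambda\otimes\zeta\big)=0 .
\]
Taking $y=0$ in \eqref{eq:S} gives $g\leq\frac12S_0x\cdot x$. If $c_1>0$, Lemma \ref{lem:gap}\ref{it:gap1} shows, as in Step 3, that $g\leq\frac12S_\lambda x\cdot x$ for all $\lambda\geq0$, which is impossible. So $c_1\leq0$.

Likewise, $-h\leq\frac12Sy\cdot y$ and $S-\frac12J$ vanishes on $\mathcal P_2$. The same argument for $-h$ and $-J$ gives $c_2\geq0$. This contradicts $c_1>c_2$.
\end{proof}

\begin{remark}\label{rem:sharp}
Proposition \ref{prop:model} is false for general $M$ when $J$ has rank four, as happens in the second Heisenberg group. On $\R^2\times\R^2$, let $J(q,p)=(p,-q)$ and
\[
g=\tfrac12(q\cdot p+|p|^2),\qquad h=\tfrac12(|q|^2+5q\cdot p+6|p|^2).
\]
The form $h-g$ is positive definite, so \eqref{eq:gh} holds. The vectors $N$ are $(p,p)$ for $g$ and $(q+3p,2q+6p)$ for $h$. The quantity $\tr((I-\hat N\otimes\hat N)D^2\,\cdot\,)$ equals $1$ for $g$ and $7$ for $h$. Take $M(e)=b(e)(I-e\otimes e)$ with $b$ smooth, even, and positive, equal to $8$ in the directions $(w,w)$ and to $1$ in the directions $(w,2w)$. Then $c_1=8>7=c_2$. We do not know whether Theorem \ref{thm:main1} holds for all even kernels when \eqref{eq:rank} fails.
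\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Fix $T>0$ and a constant $\Lambda$ that works for both $u$ and $v$. We denote by $o$ the identity of $G$.

\smallskip\noindent\textbf{Step 1: behaviour at infinity.}
Let $\rho(x):=\int\dist(o,y)f(x^{-1}y)\de y$, where $f\in C_c^\infty(G)$ is a probability density for the left Haar measure. Then $\rho$ is smooth, nonnegative, and proper. Its left-invariant derivatives are given by the same formula with $f$ replaced by compactly supported functions of mean zero, so they are bounded. For large $C_1,C_2$ and any $\delta>0$, the function
\[
\phi:=a+C_1\mathrm e^{C_2t-\rho}+\delta\Big(\rho+C_2t+\frac1{T-t}\Big)
\]
lies above $u$ at $t=0$ and violates \eqref{eq:bw} everywhere. Hence $u\leq\phi$. Letting $\delta\to0$ and arguing in the same way for $v$, we obtain
\begin{equation}\label{eq:infty}
u-a\leq C\mathrm e^{-\rho},\qquad a-v\leq C\mathrm e^{-\rho}\qquad\text{on }[0,T)\times G .
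\end{equation}

\smallskip\noindent\textbf{Step 2: doubling of variables.}
Suppose that $u>v$ somewhere in $[0,T)\times G$. Let $\psi\geq0$ be smooth on $G$, vanish only at $o$, and equal $1$ outside a compact set. For small $\delta>0$, the supremum over $t,s\in[0,T)$ and $x,y\in G$ of
\[
u(t,x)-v(s,y)-l\big(\psi(xy^{-1})+(t-s)^2\big)-\frac\delta{T-t}-\frac\delta{T-s}
\]
is bounded below by a positive constant independent of $l$. Along a maximizing sequence, one of $x,y$ lies in a fixed compact set by \eqref{eq:infty}, and so does $xy^{-1}$ if $l$ is large. Hence the supremum is attained at some $(t_0,s_0,x_0,y_0)$, with $x_0,y_0$ in a compact set independent of $l$. By semicontinuity and the initial ordering, we can fix $l$ so large that $t_0,s_0>0$.

For $X\in\mathfrak g$ we put $U(t,X):=u(t_0+t,x_0\exp X)-u(t_0,x_0)$, and we define $V$ from $v$ at $(s_0,y_0)$ in the same way. Near the origin,
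\begin{equation}\label{eq:UV}
U(t,X)-V(s,Y)\leq\Psi\big(\exp X\exp(-Y)\big)+c_1t-c_2s+C(t^2+s^2),
\end{equation}
where $\Psi$ is smooth, $\Psi(o)=0$, and $c_1-c_2\geq2\delta/T^2$. Let $\ell:=\mathrm d\Psi(o)$, and let $\ell_H\in\R^d$ be its horizontal part. In exponential coordinates, if $e_i$ is the $i$-th basis vector of $\mathfrak g$,
\begin{equation}\label{eq:fields}
X_if(X)=\mathrm df(X)\big(e_i+\tfrac12[X,e_i]+O(|X|^2)\big).
\end{equation}

Suppose that $\ell_H\neq0$. We apply the theorem on sums to \eqref{eq:UV} at the origin, in the variables $(t,X)$ and $(s,Y)$. The first order jets are $(c_1,\ell)$ and $(c_2,\ell)$. The term with $\Psi$ vanishes when $X=Y$, so the horizontal blocks satisfy $\mathsf X_H\leq\mathsf Y_H+C\iota I$. By \eqref{eq:fields}, these blocks are the symmetric parts of the horizontal Hessians. Hence
\[
c_1-c_2\leq\tr\big(M(\hat\ell_H)(\mathsf X_H-\mathsf Y_H)\big)\leq C\iota,
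\]
which is false for small $\iota$. So $\ell_H=0$.

\smallskip\noindent\textbf{Step 3: blow-up.}
Define $J$ by $J\xi\cdot\eta=\ell([\xi,\eta])$ for $\xi,\eta\in\R^d$. Put
\[
U_r(t,X):=r^{-2}\big(U(rt,rX)-r\ell(X)-c_1rt\big),
\]
and define $V_r$ likewise with $c_2$. By \eqref{eq:UV} and the Baker--Campbell--Hausdorff formula,
\[
U_r(t,X)-V_r(s,Y)\leq-\tfrac12\ell([X,Y])+C\big(|X-Y|^2+t^2+s^2\big)+O(r)
\]
locally uniformly. In particular, $U_r$ and $-V_r$ are locally bounded above.

By the compactness of $\Gamma$-convergence \cite[Theorem 8.5]{DM}, there is a sequence $r\to0$ along which $U_r$ has a limit $\bar U$ in the following sense: $\limsup U_r(P_r)\leq\bar U(P)$ whenever $P_r\to P$, and $U_r(P_r)\to\bar U(P)$ for some $P_r\to P$. We may assume that $-V_r$ converges to $-\bar V$ in the same sense, along the same sequence. Let $g$ and $h$ be the restrictions of $\bar U$ and $\bar V$ to $\{0\}\times\R^d$. They satisfy the inequality in \eqref{eq:gh}. Since $g(0)\geq0\geq h(0)$, both vanish at the origin.

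We claim that $g$ is a $J$-subsolution of speed $c_1$. Let $g-\phi$ have a finite strict local maximum at $\xi$, and split $X=(X',X'')\in\R^d\times\R^{n-d}$. Choose $(t_r,Y_r)\to(0,\xi)$ with $U_r(t_r,Y_r)\to g(\xi)$. Then choose $\lambda_r\to\infty$ such that $\lambda_r(r+t_r^2+|Y_r''|^2)\to0$. The functions
\[
U_r(t,X)-\phi(X')-\lambda_r(t^2+|X''|^2)
\]
have local maxima at points $P_r\to(0,\xi)$. So, up to a constant, $U$ is touched from above at $rP_r$ by
\[
\phi_r:=\ell(X)+c_1t+r^2\phi(X'/r)+\lambda_r(t^2+|X''|^2).
\]
By \eqref{eq:fields}, $\nabla_H|X''|^2=O(|X|^2)$ and $\nabla_H^2|X''|^2=O(|X|)$. Therefore, at $rP_r$,
\[
\partial_t\phi_r\to c_1,\qquad r^{-1}\nabla_H\phi_r\to\nabla\phi(\xi)+\tfrac12J\xi,\qquad\nabla_H^2\phi_r\to D^2\phi(\xi)+\tfrac12J .
\]
Passing to the limit in \eqref{eq:a} and \eqref{eq:bw}, we obtain \eqref{eq:model}.

In the same way, $h$ is a $J$-supersolution of speed $c_2$. Proposition \ref{prop:model} gives $c_1\leq c_2$, a contradiction.
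\end{proof}

\section{Estimates for the rescaled problems}\label{sec:super}

From now on $M=M_K$. We write
\[
\Res[f]:=\ep^2\partial_tf+f-\tanh(\beta K_\ep f).
\]
In view of Theorem \ref{thm:main2}, we allow a small error in the equation. The parameter $\ep$ may tend to zero along a sequence.

\begin{definition}
Borel functions $m_\ep\colon[0,\infty)\times G\to[-1,1]$, Lipschitz in $t$, are \emph{approximate solutions} with datum $m_0$ if $m_\ep(0,\cdot)\to m_0$ and $\ep^{-1}\Res[m_\ep]\to0$ uniformly on compact sets. The bound on $\Res[m_\ep]$ is understood for every $x$ and almost every $t$.
\end{definition}

Let $w$ be bounded and smooth. Suppose that $\Res[m_\ep]\leq\Res[w]$ on $[t_0,t_1]\times U$ and that $m_\ep\leq w$ on $\{t_0\}\times U$. Since $\tanh$ is increasing and $1$-Lipschitz, the function $f:=(m_\ep-w)_+$ satisfies
\begin{equation}\label{eq:duhamel}
f(t,x)\leq\beta\ep^{-2}\int_{t_0}^tK_\ep f(t',x)\de t'\qquad\text{on }[t_0,t_1]\times U .
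\end{equation}
By Gronwall's lemma we obtain a \emph{local comparison principle}: if, in addition, $m_\ep\leq w$ during $[t_0,t_1]$ at all points outside $U$ within distance $C_0\ep$ of $U$, then $m_\ep\leq w$ on $[t_0,t_1]\times U$.

We first show that the phases form in a short time.

\begin{lemma}\label{lem:gen}
Let $m_\ep$ be approximate solutions, let $U'\Subset U\Subset G$ be open, and let $T>0$, $a\in[-1,1]\setminus\{0\}$, and $t_\ep:=\ep^{3/2}$. There are numbers $r_\ep=o(\ep)$ such that the following holds for small $\ep$ and all $t_0\in[0,T]$. If $m_\ep(t_0,\cdot)\leq a$ on $U$, then on $U'$
\begin{align*}
m_\ep(t_0+t_\ep,\cdot)&\leq m_\beta\sgn a+r_\ep,\\
m_\ep(t,\cdot)&\leq\max\{a,m_\beta\sgn a\}+r_\ep\qquad\text{for }t\in[t_0,t_0+t_\ep].
\end{align*}
\end{lemma}

\begin{proof}
Let $\rho_\ep=o(\ep)$ bound $|\Res[m_\ep]|$ on $[0,T+1]\times U$, and let $w(t)$ solve
\[
\ep^2w'=-w+\tanh(\beta w)+\rho_\ep,\qquad w(t_0)=a .
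\]
For small $\ep$, the function $w$ tends monotonically to an equilibrium $m_\beta\sgn a+O(\rho_\ep)$, at an exponential rate of order $\ep^{-2}$. So $w$ satisfies both bounds. Starting from a point of $U'$, we can iterate \eqref{eq:duhamel} $l$ times, with $l\geq c/\ep$. For $t\leq t_0+t_\ep$ this gives
\[
(m_\ep-w)_+\leq2\,\frac{(\beta\ep^{-1/2})^l}{l!}=o(\ep).\qedhere
\]
\end{proof}

Next we turn the strict supersolutions of Definition \ref{def:bar} into supersolutions of the mean field equation.

\begin{proposition}\label{prop:super}
There is a constant $\Lambda$, depending only on $K$, $\beta$, and the weighted basis, with the following property. Let $\phi$ be a strict supersolution on a cylinder $Z$. Then there are $c>0$, a neighbourhood $Z'$ of $Z$, and bounded smooth functions $w_\ep$ on $Z'$ such that, for every $\kappa>0$ and all small $\ep$,
\begin{equation}\label{eq:super}
\begin{aligned}
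\Res[w_\ep]&\geq c\ep&&\text{on }Z,\\
w_\ep&\geq-m_\beta+c\ep&&\text{on }Z',\\
w_\ep&\geq m_\beta+c\ep&&\text{on }Z'\cap\{\phi\geq\kappa\},\\
w_\ep&\leq-m_\beta/2&&\text{on }Z'\cap\{\phi\leq-\kappa\}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We use the notation of \eqref{eq:taylor}. Quantities without an argument are evaluated at $(t,x)$.

\smallskip\noindent\textbf{Case \ref{it:nc}: no characteristic points.}
Put
\[
\nu:=\hat N,\qquad\eta:=\frac\ep{|N|},\qquad s:=\frac\phi{\ep|N|},\qquad F:=\tr(M_K(\nu)H).
\]
By \eqref{eq:taylor},
\begin{align*}
s(y)&=s+\nu\cdot\xi+\eta\,b(s,z)+O\big(\ep^2(1+|s|)\big),\\
\nu(y)&=\nu+\eta(I-\nu\otimes\nu)H\xi+O(\ep^2),
\end{align*}
where
\[
b(s,z):=\tfrac12H\xi\cdot\xi+\sum_{\omega_i=2}z_iX_i\phi-(s+\nu\cdot\xi)\,\nu\cdot H\xi .
\]
The derivatives of $Q$ decay exponentially. Hence, uniformly in $s$,
\[
K_\ep[Q(s,\nu)]=j_\nu*Q+\eta f+O(\ep^2),
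\]
where
\[
f(s;t,x):=\int K(z)\big[Q_s(s+\nu\cdot\xi)\,b(s,z)+\nabla_eQ(s+\nu\cdot\xi)\cdot H\xi\big]\de z .
\]

We compute $\langle f,Q_s\rangle$. The terms $z_iX_i\phi$ contribute nothing, because $K$ and $\Gamma$ are even. By \eqref{eq:moment} and Lemma \ref{lem:MK},
\[
\langle f,Q_s\rangle=\int k(\xi)\Big[\tfrac12\Gamma(\nu\cdot\xi)\big(\xi-(\nu\cdot\xi)\nu\big)+\Xi(\nu\cdot\xi)\Big]\cdot H\xi\de\xi=\mu F .
\]
Since $\mu=\langle Q_s/\gamma,Q_s\rangle$, the function $v:=T_\nu(f-FQ_s/\gamma)$ solves
\[
v-\gamma\,j_\nu*v=\gamma f-FQ_s .
\]
It is a smooth function of $(t,x)$ with values in $\mathcal B$, and by this equation the same is true of $\partial_sv$.

For $\delta>0$ we set
\[
w_\ep:=Q(s,\nu)+\eta\big(v(s;t,x)+\delta\big).
\]
Then $\ep^2\partial_tw_\ep=\eta\,\partial_t\phi\,Q_s+O(\ep^2)$ and
\[
\tanh(\beta K_\ep w_\ep)=Q+\eta\gamma(f+j_\nu*v+\delta)+O(\ep^2).
\]
Consequently,
\[
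\Res[w_\ep]=\eta\big[(\partial_t\phi-F)Q_s+\delta(1-\gamma)\big]+O(\ep^2).
\]
For large $|s|$ we have $1-\gamma\geq(1-\gamma_\infty)/2$. For bounded $s$, the term $(\partial_t\phi-F)Q_s$ has a positive lower bound. So the bracket has a positive lower bound if $\delta$ is small. The other inequalities in \eqref{eq:super} follow because $Q\to\pm m_\beta$ and $v\to0$ exponentially as $s\to\pm\infty$.

\smallskip\noindent\textbf{Case \ref{it:ch}: characteristic points allowed.}
After multiplying $\phi$ by a positive constant, we may assume that $|H|\leq1$ and $\partial_t\phi\geq\Lambda$ on $Z$. We extend $Q$ to $|p|\leq1$ by
\[
Q(s,p):=\chi(|p|)\,Q(s,\hat p)+\big(1-\chi(|p|)\big)m_\beta\tanh s,
\]
where $\chi$ is smooth, takes values in $[0,1]$, vanishes near $0$, and has $\chi(1)=1$. The extension is smooth and $Q_s>0$. Taking $c_0\leq2$, its first derivatives are $O(\mathrm e^{-c_0|s|})$.

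Put $\mathcal I(s,p):=\int k(\xi)Q(s+p\cdot\xi,p)\de\xi$. The difference $Q-\tanh(\beta\mathcal I)$ vanishes for $|p|=1$, so
\begin{equation}\label{eq:defect}
|Q-\tanh(\beta\mathcal I)|\leq C_2\,\mathrm e^{-c_0|s|}(1-|p|).
\end{equation}
For constants $R\geq B\geq1$ to be chosen, we define
\[
\alpha:=\sqrt{|N|^2+R^2\ep^2},\qquad\eta:=\frac\ep\alpha,\qquad p:=\frac N\alpha,\qquad s:=\frac\phi{\ep\alpha},
\]
and
\[
w_\ep:=Q(s,p)+B\eta .
\]
Observe that $c\ep\leq\eta\leq1/R$, with $c>0$ depending on $\phi$, and that
\[
1-|p|\leq1-|p|^2=R^2\eta^2\leq R\eta .
\]

By \eqref{eq:w2} and \eqref{eq:taylor}, for small $\ep$ we have $|\phi(y)-\phi-\ep N\cdot\xi|\leq C\ep^2$ and $|N(y)-N|\leq C\ep$, with $C$ independent of $\phi$. The function $\alpha$ is $1$-Lipschitz in $N$. Hence, for $R\geq R_0$,
\[
\frac{\eta(y)}\eta=1+O(\eta),\qquad p(y)=p+O(\eta),\qquad s(y)=s+p\cdot\xi+O\big(\eta(1+|s|)\big).
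\]
Here $R_0$ and the implied constants do not depend on $\phi$, $B$, or $R$. We take $R_0$ so large that the last error is at most $(1+|s|)/2$. The decay of $Q_s$ and the bound $B\eta\leq1$ then give
\begin{equation}\label{eq:Kw}
K_\ep w_\ep\leq\mathcal I(s,p)+(B+C_1)\eta,
\end{equation}
with $C_1$ independent of $\phi$, $B$, and $R$. Since $|\partial_t\alpha|\leq|\partial_tN|$ and $sQ_s$ is bounded, we also have
\begin{equation}\label{eq:dtw}
\ep^2\partial_tw_\ep=\eta\,\partial_t\phi\,Q_s+O(\ep\eta),
\end{equation}
where now the constant may depend on $\phi$.

Fix $\vartheta\in(\gamma_\infty,1)$ and $b_0\in(0,m_\beta/4)$ such that the derivative of $\tanh(\beta\,\cdot)$ is at most $\vartheta$ within distance $2b_0$ of $\pm m_\beta$. We choose the remaining constants in the following order:
\begin{itemize}
\item $B$ such that $(1-\vartheta)B\geq C_1+3$;
\item $R\geq\max\{R_0,B\}$ such that $(B+C_1)/R\leq b_0$;
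\item $s_0$ such that $C_2R\,\mathrm e^{-c_0s_0}\leq1$ and $|\mathcal I-m_\beta\sgn s|\leq b_0$ for $|s|\geq s_0$;
\item $\Lambda\geq\max\tr M_K$ such that $\Lambda Q_s\geq\beta(B+C_1)+C_2R+2$ for $|s|\leq s_0$ and $|p|\leq1$.
\end{itemize}
Combining \eqref{eq:defect}, \eqref{eq:Kw}, and \eqref{eq:dtw}, we get
\[
\Res[w_\ep]\geq\eta\Big[\Lambda Q_s+B-\lambda(s)(B+C_1)-C_2R\,\mathrm e^{-c_0|s|}-O(\ep)\Big],
\]
where $\lambda(s)=\vartheta$ for $|s|\geq s_0$ and $\lambda(s)=\beta$ otherwise. In both ranges the bracket is at least $1$ for small $\ep$. This is the first inequality in \eqref{eq:super}. The others follow from $c\ep\leq B\eta\leq m_\beta/4$ and from $|s|\geq c\kappa/\ep$ on $\{|\phi|\geq\kappa\}$.
\end{proof}

\section{Convergence to the limit flow}\label{sec:conv}

We prove Theorem \ref{thm:main1} for all approximate solutions with datum $m_0$. Condition \eqref{eq:rank}, or the radial symmetry of $k$, enters only in the last step.

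\begin{proof}[Proof of Theorem \ref{thm:main1}]
Existence and uniqueness of $u$ are given by Proposition \ref{prop:level}. We define
\[
m^*(t,x):=\limsup_{\ep\to0,\ (t',x')\to(t,x)}m_\ep(t',x'),\qquad E:=\{m^*\geq0\}.
\]
The set $E$ is closed. Lemma \ref{lem:gen} with $a=1$, applied to $m_\ep$ and to $-m_\ep$, gives
\begin{equation}\label{eq:bound}
|m_\ep|\leq m_\beta+o(\ep)\quad\text{for }t\geq t_\ep,\text{ uniformly on compact sets.}
\end{equation}
Each point outside $E$ has a neighbourhood on which $m_\ep\leq a$ for some $a<0$ and all small $\ep$. The same lemma then gives
\begin{equation}\label{eq:phase}
m_\ep\leq-m_\beta+o(\ep)\quad\text{uniformly on compact subsets of }\{t>0\}\setminus E .
\end{equation}

\smallskip\noindent\textbf{Step 1: $E$ is an inner barrier.}
We use the constant $\Lambda$ of Proposition \ref{prop:super}. Let $\phi$ be a strict supersolution on a cylinder $Z$ with $t_0>0$, and suppose that $\phi>0$ on $E\cap\partial_pZ$. There are $\kappa>0$ and a compact neighbourhood $V\subset Z'\cap\{t>0\}$ of $\partial_pZ$ such that $\phi>\kappa$ on $E\cap V$.

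For small $\ep$ we have $m_\ep\leq w_\ep$ on $V$. This follows from \eqref{eq:super} together with \eqref{eq:phase} on $V\cap\{\phi\leq\kappa\}$, and together with \eqref{eq:bound} on $V\cap\{\phi\geq\kappa\}$. By local comparison, $m_\ep\leq w_\ep$ on $Z$. The last line of \eqref{eq:super} shows that $m^*<0$ at each point of $(t_0,t_1)\times U$ where $\phi<0$, as required.

\smallskip\noindent\textbf{Step 2: $E\cap\{t=0\}\subset\{m_0\geq0\}$.}
Let $m_0(x_0)<0$. In local coordinates, choose $r>0$ and $a<0$ such that $m_\ep(0,\cdot)\leq a$ on $\{|x-x_0|<3r\}$ for small $\ep$. By Lemma \ref{lem:gen}, on $\{|x-x_0|<2r\}$ the function $m_\ep$ stays below a negative constant for $t\leq t_\ep$, and $m_\ep(t_\ep,\cdot)\leq-m_\beta+o(\ep)$.

For large $C$, the function $\phi:=|x-x_0|^2-r^2/4+Ct$ satisfies Definition \ref{def:bar}\ref{it:ch} on $[0,1]\times\{|x-x_0|\leq r\}$. It is at least $3r^2/4$ for $|x-x_0|\geq r$. By \eqref{eq:super}, \eqref{eq:bound}, and local comparison from time $t_\ep$, we have $m_\ep\leq w_\ep$ on that cylinder for $t\geq t_\ep$. Since $\phi(0,x_0)<0$, it follows that $m^*(0,x_0)<0$.

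\smallskip\noindent\textbf{Step 3: conclusion.}
Proposition \ref{prop:level} gives $E\subset\{u\geq0\}$. By \eqref{eq:bound} and \eqref{eq:phase}, $m_\ep\to-m_\beta$ locally uniformly in $\{t>0,\ u<0\}$. The functions $-m_\ep$ are approximate solutions with datum $-m_0$, and the corresponding level-set solution is $-u$. This gives the limit in $\{t>0,\ u>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
For fixed $\ep$, each spin interacts with a bounded number of others, so the dynamics is well defined \cite{Lig}. We show that it generates approximate solutions.

For small $\ep$ we can write $K_\ep f(x)=\int f(y)\varkappa_\ep(x^{-1}y)\de y$ with a smooth density $\varkappa_\ep$. By \eqref{eq:Keps}, $\varkappa_\ep\leq C\ep^{-n\bar\omega}$, and the first derivatives of $\varkappa_\ep$ have $L^1$ norm at most $C\ep^{-\bar\omega}$. Hence
\begin{equation}\label{eq:lip}
|K_\ep f(x)-K_\ep f(x')|\leq C\ep^{-\bar\omega}\|f\|_\infty\dist(x,x').
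\end{equation}
Moreover, the weights $a_i(x):=K_\ep\chi_{C_i}(x)$ sum to $1$ and satisfy $a_i\leq C\ep^{2n}\leq C\ep^4$.

For $x\in C_i$, we define $m_\ep(t,x)\in[-1,1]$ by
\[
\ep^2\partial_tm_\ep=-m_\ep+\tanh\big(\beta K_\ep\sigma_\ep(t,x_i)\big),\qquad m_\ep(0,x)=m_0(x_i),
\]
and we put $Y:=K_\ep(\sigma_\ep-m_\ep)$. For fixed $x$, the definition of the dynamics gives
\[
\mathrm dY=-\ep^{-2}Y\de t+\mathrm d\mathcal M,
\]
where $\mathcal M$ is a martingale. Its jumps are at most $2\max_ia_i\leq C\ep^4$, and its predictable quadratic variation grows at rate at most $4\ep^{-2}\sum_ia_i^2\leq C\ep^2$.

For $t_j:=j\ep^2$, consider the martingale
\[
\mathcal M_j(t):=\mathrm e^{(t-t_j)/\ep^2}Y(t,x)-\mathrm e^{-j}Y(0,x),\qquad0\leq t\leq t_j .
\]
Both its jumps and its predictable quadratic variation are at most $C\ep^4$. We recall Bernstein's inequality \cite[Lemma 2.1]{vdG}: a martingale that starts at $0$, with jumps at most $b$ and predictable quadratic variation at most $v$, exceeds $\lambda$ in modulus with probability at most $2\exp(-\lambda^2/(2v+2b\lambda))$. Thus $\sup|\mathcal M_j|\leq\ep^{3/2}$ except on an event of probability at most $2\mathrm e^{-c/\ep}$. By Hoeffding's inequality, the same is true of $|Y(0,x)|$. On $[t_{j-1},t_j]$ we have $|Y|\leq\mathrm e\,(|\mathcal M_j|+|Y(0,x)|)$.

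Given a compact subset of $[0,\infty)\times G$, we take a union bound over $j$ and over a net of mesh $\ep^{\bar\omega+2}$ in space. By \eqref{eq:lip}, we obtain $|Y|\leq C\ep^{3/2}$ on that set, except on an event of probability at most $C\ep^{-C}\mathrm e^{-c/\ep}$. By \eqref{eq:lip} again,
\[
|\Res[m_\ep]|\leq\beta|Y|+C\ep^2 .
\]

Every sequence $\ep\to0$ has a subsequence with $\ep_l\leq1/l$. Along it, the Borel--Cantelli lemma shows that almost surely $Y=O(\ep^{3/2})$ on every compact set, so the $m_\ep$ are approximate solutions with datum $m_0$. By the previous proof, $K_\ep\sigma_\ep=K_\ep m_\ep+Y$ converges to $\pm m_\beta$ uniformly on $Z$, almost surely along the subsequence. Convergence in probability follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDL} G. Barles, F. Da Lio, A geometrical approach to front propagation problems in bounded domains with Neumann-type boundary conditions, \emph{Interfaces Free Bound.} 5 (2003).

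\bibitem{BS} G. Barles, P. E. Souganidis, A new approach to front propagation problems: theory and applications, \emph{Arch. Rational Mech. Anal.} 141 (1998).

\bibitem{BC} E. Baspinar, G. Citti, Uniqueness of viscosity mean curvature flow solution in two sub-Riemannian structures, \emph{SIAM J. Math. Anal.} 51 (2019).

\bibitem{BBP} G. Bellettini, P. Butt\`a, E. Presutti, Sharp interface limits for non-local anisotropic interactions, \emph{Arch. Ration. Mech. Anal.} 159 (2001).

\bibitem{BN} G. Bellettini, M. Novaga, Comparison results between minimal barriers and viscosity solutions for geometric evolutions, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 26 (1998).

\bibitem{BFF} G. Bombardieri, M. Fogagnolo, V. Franceschi, Mean-convex horizontal mean curvature flow in the Heisenberg group, arXiv:2610.38929.

\bibitem{CC} L. Capogna, G. Citti, Generalized mean curvature flow in Carnot groups, \emph{Comm. Partial Differential Equations} 34 (2009).

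\bibitem{CCS} L. Capogna, G. Citti, C. Senni Guidotti Magnani, Sub-Riemannian heat kernels and mean curvature flow of graphs, \emph{J. Funct. Anal.} 264 (2013).

\bibitem{CNP} A. Cesaroni, M. Novaga, P. Pozzi, A semi-discrete scheme for horizontal mean curvature flow in the Heisenberg group, arXiv:2610.20054.

\bibitem{CP} A. Cesaroni, V. Pagliari, Convergence of nonlocal geometric flows to anisotropic mean curvature motion, \emph{Discrete Contin. Dyn. Syst.} 41 (2021).

\bibitem{Chen} X. Chen, Generation and propagation of interfaces for reaction-diffusion equations, \emph{J. Differential Equations} 96 (1992).

\bibitem{CGG} Y.-G. Chen, Y. Giga, S. Goto, Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations, \emph{J. Differential Geom.} 33 (1991).

\bibitem{CDDG} G. Citti, N. Dirr, F. Dragoni, R. Grande, Horizontal mean curvature flow as a scaling limit of a mean field equation in the Heisenberg group, arXiv:2411.15814.

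\bibitem{CS} G. Citti, A. Sarti, A cortical based model of perceptual completion in the roto-translation space, \emph{J. Math. Imaging Vision} 24 (2006).

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem{DM} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.

\bibitem{DG} E. De Giorgi, Barriers, boundaries, motion of manifolds, lectures held in Pavia, 1994.

\bibitem{DOPT1} A. De Masi, E. Orlandi, E. Presutti, L. Triolo, Motion by curvature by scaling nonlocal evolution equations, \emph{J. Statist. Phys.} 73 (1993).

\bibitem{DOPT2} A. De Masi, E. Orlandi, E. Presutti, L. Triolo, Uniqueness and global stability of the instanton in nonlocal evolution equations, \emph{Rend. Mat. Appl.} 14 (1994).

\bibitem{DDR} N. Dirr, F. Dragoni, M. von Renesse, Evolution by mean curvature flow in sub-Riemannian geometries: a stochastic approach, \emph{Commun. Pure Appl. Anal.} 9 (2010).

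\bibitem{FLM} F. Ferrari, Q. Liu, J. J. Manfredi, On the horizontal mean curvature flow for axisymmetric surfaces in the Heisenberg group, \emph{Commun. Contemp. Math.} 16 (2014).

\bibitem{KS1} M. A. Katsoulakis, P. E. Souganidis, Generalized motion by mean curvature as a macroscopic limit of stochastic Ising models with long range interactions and Glauber dynamics, \emph{Comm. Math. Phys.} 169 (1995).

\bibitem{KS2} M. A. Katsoulakis, P. E. Souganidis, Stochastic Ising models and anisotropic front propagation, \emph{J. Statist. Phys.} 87 (1997).

\bibitem{Lig} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{Pre} E. Presutti, \emph{Scaling Limits in Statistical Mechanics and Microstructures in Continuum Mechanics}, Springer, 2009.

\bibitem{Spo} H. Spohn, Interface motion in models with stochastic dynamics, \emph{J. Statist. Phys.} 71 (1993).

\bibitem{vdG} S. van de Geer, Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes, \emph{Ann. Statist.} 23 (1995).

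\end{thebibliography}

\end{document}
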